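# A quantum phase switch between a single spin and many photons

Claude

*Autonomous unpublished manuscript*

**Abstract**

A spin coupled to a cavity can impose a conditional π phase shift on a single photon. Applied to many photons at once, the same operation measures parity and creates Schrödinger cat states. However, bright pulses saturate the emitter, and analyses of this switch have relied on weak excitation or on numerical calculations at small photon number. Here, we prove that one spin can coherently switch every state of up to $N$ photons in a time of order $\sqrt N/g$, where $g$ is the emitter-cavity coupling strength. In the lossless model the infidelity is $O(1/N)$, and a static chain of resonators achieves this in one reflection. We show that the minimum switching time of an undriven emitter is $(2\pi+o(1))\sqrt N/g$, and that two coupled cavities attain it. We also derive a sharp power-bandwidth limit that holds under arbitrary driving of the optical transition. These results extend the spin-photon phase switch from one photon to the largest photon number that its coupling strength allows.

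---

Quantum networks require gates between stationary spins and travelling light. Duan and Kimble proposed such a gate based on reflection from a cavity [1], and experiments realized it with trapped atoms [2,3]. Sun, Kim, Solomon and Waks brought it to the solid state, where a quantum dot spin switched single-photon wavepackets of 63 ps [4]. Later work has applied the gate to memory-enhanced communication [5], reduced its finite-pulse error by matching delays [6], and bounded its heralded efficiency [7]. These advances concern one photon at a time.

A switch that shifts the phase of every photon in a pulse is a more powerful device. It generates cat states [8,9], measures photon-number parity [10], and can prepare grid states [11]. Wang and Duan studied this regime numerically [8], and Hacker et al. demonstrated it at a mean photon number near two [9]. Parkins and Aoki found that a strongly coupled cavity of linewidth $\kappa$ saturates at a photon flux of order $g^2/\kappa$, and evaluated the coherence of their switch in a linearized model [12]. Li et al. proposed to avoid saturation with many weak reflections in a Zeno interferometer [13].

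The speed of such operations has been addressed most recently by Ryan et al. [14]. They map the parity of an oscillator onto the two levels of a phase-modulated Jaynes-Cummings transition, and prove a lower bound on the duration that is about $\pi\sqrt N/g$ in our notation. They find pulse sequences numerically for up to five quanta, and leave open a tight bound for mappings that preserve phase. To our knowledge, no earlier work gives a phase switch with a proven error bound at duration $O(\sqrt N/g)$, or determines the minimum duration.

In this article we solve both problems for the level structure of refs. [1,4], in which one spin state couples to the cavity and the other does not. We treat the saturation of the emitter to all orders. We first show that a static structure switches pulses of up to $N$ photons at a bandwidth proportional to $g/\sqrt N$. We then find the exact asymptotic switching time and the exact power-bandwidth limit. The work is theoretical, and all proofs appear in the Methods.

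**OPERATING PRINCIPLE**

The emitter has spin states $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$ and an excited state $|e\rangle$. The transition $\sigma=|{\uparrow}\rangle\langle e|$ couples to a cavity mode $a$. In the rotating frame, with $\hbar=1$,

$$H(t)=g(a^\dagger\sigma+a\sigma^\dagger)+H_L(t). \tag{1}$$

Here $H_L$ describes passive linear optics. It is quadratic in the cavity mode and any number of other modes, and it conserves photon number. We neglect dissipation until the Discussion.

The input pulse occupies a mode $u$, with Fock states $|n_u\rangle$, and all other modes start in vacuum. For spin-down the evolution is linear and carries $u$ to an output mode $v$. An ideal switch acts as

$$|{\downarrow}\rangle|n_u\rangle\to|{\downarrow}\rangle|n_v\rangle,\qquad |{\uparrow}\rangle|n_u\rangle\to(-1)^n|{\uparrow}\rangle|n_v\rangle,\qquad 0\le n\le N. \tag{2}$$

We define the error $\varepsilon$ as the operator norm of the difference between the actual and ideal evolutions on the span of these input states. The fidelity is then at least $1-\varepsilon^2$ for every input, including inputs entangled with other systems. If one linear polarization bypasses the cavity, as in ref. [4], the spin conditionally reverses the circular polarization of all the photons. Conversely, $n$ photons in mode $u$ rotate the spin by $n\pi$. The case $N=1$ is the single-photon switch.

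Our constructions couple the cavity to a network of modes $c_k$:

$$H_L=a^\dagger c(m)+c^\dagger(m)\,a+H_c,\qquad c(m)=\sum_k m_k^*c_k,\qquad H_c=\sum_{k,l}h_{kl}c_k^\dagger c_l. \tag{3}$$

For spin-up we want the emitter to block the cavity. The pulse then stays in the network, in a normalized mode $w(t)$ that obeys $i\dot w=hw$. A pulse of $n$ photons drives the blocked cavity with dimensionless strength

$$\beta(t)=\frac{2\sqrt n}{g}\langle m(t)|w(t)\rangle. \tag{4}$$

Alsing, Guo and Carmichael showed that the driven Jaynes-Cummings system has a squeezed eigenstate of zero energy for $|\beta|<1$ [15]. The value $|\beta|=1$ marks the breakdown of photon blockade [16]. The following lemma shows that the system follows this dark state, even when the drive is a quantized pulse with no definite phase.

**Lemma.** *Fix $\lambda<1$. Let $m(t)$ and $h(t)$ be smooth, with norms at most $\Lambda$. Suppose that $|\beta|\le\lambda$, and that $\beta$ and $\dot\beta$ vanish at the initial and final times, which may be infinite. Define*

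$$\eta=\frac1g\int\Big[(\Lambda^2+\|\dot m\|)|\beta|^2+\Lambda|\dot\beta|+|\dot\beta|^2+|\ddot\beta|\Big]dt. \tag{5}$$

*For spin-up, the coherent state of amplitude $\sqrt n$ in the initial mode $w$ evolves into the same state of the final mode $w$, up to a phase $e^{-i\Theta}$ and an error of norm at most $C_\lambda\eta$. The same holds for the Fock state $|n_w\rangle$. The constant $C_\lambda$ depends only on $\lambda$, and $\Theta=0$ if $\beta$ is real.*

The bound depends on photon number only through $\beta$. It allows any fixed fraction of the breakdown drive, so the emitter may be substantially excited during the gate.

**SPIN-DEPENDENT REFLECTION OF BRIGHT PULSES**

A cavity that opens directly onto a waveguide delays a resonant pulse by $4/\kappa$ for spin-down and by $\kappa/g^2$ for spin-up. A rough estimate shows the cost of this mismatch for a pulse of bandwidth $B$. When $\kappa\ll g$, preserving the overlap of the two $N$-photon outputs requires $B\ll\kappa/\sqrt N$. Avoiding saturation requires $\kappa NB\lesssim g^2$. Together these conditions give $B\ll gN^{-3/4}$. Matching the delays forces $\kappa=2g$, and saturation then gives $B\lesssim g/N$. We use these estimates only for comparison.

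To remove the mismatch, we place the cavity at the end of a coupled-resonator waveguide, where an emitter is known to act as a mirror [17]. We take

$$H_L=\sqrt2J\,a^\dagger c_1+J\sum_{k\ge1}c_k^\dagger c_{k+1}+\text{h.c.} \tag{6}$$

The passband is $|\omega|<B=2J$. With the factor $\sqrt2$, the open and blocked chains are the even and odd sectors of a uniform chain. Their reflection coefficients are therefore $+1$ and $-1$ at every frequency in the band.

**Theorem 1.** *Let the incident pulse have spectral amplitude $B^{-1/2}f(\omega/B)$. Here $f$ is smooth, normalized and compactly supported in $(-1,1)$, and $f(-x)=f(x)^*$. Fix $\lambda<1$. If*

$$N\le\frac{\lambda^2g^2}{2B^2}, \tag{7}$$

*then reflection from the chain (6) implements the switch (2) with $\varepsilon\le CB/g$, where $C$ depends only on $f$ and $\lambda$.*

At the bandwidth $B=\lambda g/\sqrt{2N}$, the worst-case infidelity is $O(1/N)$. The number of switched photons thus grows as the square of the pulse duration, while the error decreases. The device needs no control fields and no knowledge of the arrival time.

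The symmetry condition on $f$ says that the temporal envelope is real. Without it, the same bound holds up to a phase $\Theta$ that depends on $n$. For a coherent pulse of known amplitude, this phase is a known spin rotation.

**MINIMUM SWITCHING TIME**

We next allow the linear optics to vary in time and ask how long the emitter must interact with the light. We denote this time by $T$. Spin-independent operations before and after the interaction, such as catching and releasing the pulse, are not counted.

Consider a storage cavity $c$ that holds the pulse, with $H_L=\mu(t)(a^\dagger c+c^\dagger a)$. We choose a smooth ramp $r:[0,1]\to[0,1]$ that vanishes near both ends, write $\bar r=\int_0^1r$, and set

$$\mu(t)=\frac{\pi}{\bar rT}\,r(t/T),\qquad T=\frac{2\pi\sqrt N}{\lambda\bar r\,g}. \tag{8}$$

For spin-down, the light moves into the emitter's cavity and returns with its sign reversed. For spin-up, the blockade keeps it in place. This protocol is a continuous form of the Zeno interferometer of refs. [13,18], operated close to saturation. The product $\lambda\bar r$ can be as close to one as we wish.

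**Theorem 2.** *(a) For every $\delta>0$, the protocol (8) implements the switch (2) in time $T=(1+\delta)2\pi\sqrt N/g$ with $\varepsilon=O(N^{-1/2})$.*

*(b) Fix $\varepsilon<1$. Consider any Hamiltonian (1), with arbitrary time-dependent $H_L$ and an arbitrary detuning term $\Delta(t)\sigma^\dagger\sigma$. If it implements the switch with error at most $\varepsilon$, then, as $N\to\infty$,*

$$T\ge\big(4\arccos\varepsilon-o(1)\big)\frac{\sqrt N}{g}. \tag{9}$$

The minimum time for vanishing error is therefore $(2\pi+o(1))\sqrt N/g$. The constant has a geometric origin. A two-level dipole moves the field amplitude at a speed of at most $g/2$. An undriven emitter stores at most one excitation, so the amplitude remains on a sphere of radius $\sqrt N$. Reaching the opposite point requires a path of length $\pi\sqrt N$.

The same time appears in the Jaynes-Cummings revival of a coherent state with a given mean photon number [19]. Protocol (8) instead acts correctly on all photon numbers up to $N$, with their relative phases intact. For comparison, the dispersive parity gate at detuning $\Delta$ takes a time $\pi\Delta/g^2$ and accumulates a nonlinear phase $\pi N^2g^2/\Delta^2$ [20]. Without further correction it requires $T\gg N/g$.

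**POWER-BANDWIDTH LIMIT**

A laser that drives the emitter can supply and remove energy, so the preceding argument no longer applies. A bound of the same order nevertheless holds, and it also limits the number of channels that one switch can serve.

**Theorem 3.** *Add to (1) an arbitrary time-dependent Hamiltonian on the span of $|{\uparrow}\rangle$ and $|e\rangle$. Let $u_1,\dots,u_M$ be orthonormal input modes, with spin-down outputs $v_1,\dots,v_M$ after time $T$. Suppose that for each $j$, a coherent pulse of amplitude $\sqrt{N_j}$ in $u_j$, sent in alone, leaves for spin-up as the coherent state of amplitude $-\sqrt{N_j}$ in $v_j$ with fidelity at least $F$. Then*

$$\Big(\sum_{j=1}^MN_j\Big)^{1/2}\le\frac{gT}{4}+\frac12\sqrt{M\ln(1/F)}. \tag{10}$$

*Conversely, for every $\delta>0$ there is an $M$ and a family of networks with no drive on the emitter for which, as $gT\to\infty$,*

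$$\sum_jN_j\ge(1-\delta)(gT/4)^2,\qquad 1-F=O\big((gT)^{-2}\big).$$

For one mode with $N>(gT/4)^2$, equation (10) gives $F\le\exp[-(2\sqrt N-gT/2)^2]$. The fidelity thus falls exponentially beyond the limit. A coherent state of mean $N-N^{2/3}$ has negligible weight above $N$ photons, so even a driven implementation of (2) needs $T\ge(4-o(1))\sqrt N/g$.

The proof gives the one-mode bound with $T$ replaced by $\int|\varphi(t)|dt$, where $\varphi$ is the cavity amplitude of a single photon for spin-down. In Theorem 1 this integral is a constant multiple of $1/B$. The static chain therefore reaches the shortest possible interaction time up to a constant factor.

To interpret the sum, divide a band of width $\Delta\omega$ into $M=T\Delta\omega/2\pi$ channels, each able to switch a photon flux $\Phi=N_j/T$. For bright channels, equation (10) becomes $\Phi\,\Delta\omega\le\pi g^2/8$. In the static chain, a narrowband pulse at frequency $\omega$ reaches $|\beta|=1$ at the flux $g^2/(8\sqrt{B^2-\omega^2})$. The integral of this threshold over the band is also $\pi g^2/8$.

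**DISCUSSION**

We have shown that a single spin can act as a coherent phase switch for arbitrary states of up to $N$ photons in a pulse. A static structure attains the optimal scaling of the switching time, and two coupled cavities attain the optimal constant for an undriven emitter. Placed between two $\pi/2$ spin rotations, either device performs a parity measurement that preserves the photons and their relative phases.

Dissipation determines where these results apply. Suppose that both cavities in protocol (8) lose energy at a rate $\kappa_i$, and that the excited state decays at a rate $2\gamma$. The infidelity then obeys (see Methods)

$$1-F\le O(1/N)+(N\kappa_i+2\gamma)T. \tag{11}$$

The device of ref. [4] has $g/2\pi=10.2$ GHz and $\kappa_i/2\pi\approx6.8$ GHz, for which this bound gives no guarantee. We do not claim a higher fidelity for that device. Microwave parameters are more favourable. With $g/2\pi=100$ MHz, $1/\kappa_i=1$ ms and $1/2\gamma=100$ µs, the limiting time for $N=100$ is 100 ns, and the loss term at that duration is about 0.01. We have not evaluated the constant in the $O(1/N)$ term, which depends on the ramp and on $\lambda$.

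Our model also treats the spin-down state as decoupled. In a quantum dot, this requires the other optical transitions to be detuned by much more than $g\sqrt N$. The lower bounds exclude spin rotations during the gate, optical gain and ancillary light in the network. They therefore concern a different task from that of ref. [14], in which the measured qubit is the coupled transition itself. For a driven emitter, we have located the optimal constant for the full gate (2) only between $4$ and $2\pi$. Closing this gap would show whether a control laser can make a many-photon switch faster.

**Methods**

**Dark state.** We rederive the eigenstate of ref. [15] in a form that is smooth for complex $\beta$. Define

$$K=a^\dagger(\sigma+\beta/2)+\text{h.c.},\qquad \zeta=\sqrt{1-|\beta|^2},\qquad p=\sqrt{(1+\zeta)/2},\qquad q=\beta/2p.$$

Then $p^2+|q|^2=1$ and $p^2-|q|^2=\zeta$. Introduce

$$|\chi\rangle=p|{\uparrow}\rangle-q|e\rangle,\qquad|\chi'\rangle=q^*|{\uparrow}\rangle+p|e\rangle,\qquad\tau=|\chi\rangle\langle\chi'|,\qquad a_\beta=\frac{p^2a-q^2a^\dagger}{\sqrt\zeta}.$$

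The two emitter states are orthonormal, and $[a_\beta,a_\beta^\dagger]=1$. Direct substitution gives

$$\sigma+\beta/2=p^2\tau-q^2\tau^\dagger+\beta\tau^\dagger\tau,\qquad \beta a^\dagger+\beta^*a=(\beta a_\beta^\dagger+\beta^*a_\beta)/\sqrt\zeta.$$

Let $W(\beta)$ be the product of two unitaries. The first is the rotation that maps $|{\uparrow}\rangle,|e\rangle$ to $|\chi\rangle,|\chi'\rangle$. The second is the squeezing operator $\exp[(\xi a^{\dagger2}-\xi^*a^2)/2]$ with $(\xi/|\xi|)\tanh|\xi|=q^2/p^2$. Then $WaW^\dagger=a_\beta$ and $W(0)=1$, and the parameters of $W$ are smooth on $|\beta|<1$. We obtain

$$\tilde K=W^\dagger KW=\sqrt\zeta\,(a^\dagger\sigma+a\sigma^\dagger)+\frac{\beta a^\dagger+\beta^*a}{\sqrt\zeta}\,\sigma^\dagger\sigma,\qquad \tilde a=W^\dagger aW=\frac{p^2a+q^2a^\dagger}{\sqrt\zeta}. \tag{12}$$

Thus $\tilde K|0,{\uparrow}\rangle=0$, where the first label is the cavity photon number. For $k\ge0$,

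$$\tilde K|k+1,{\uparrow}\rangle=\sqrt{(k+1)\zeta}\,|k,e\rangle,$$

$$\tilde K|k,e\rangle=\sqrt{(k+1)\zeta}\,|k+1,{\uparrow}\rangle+\frac{\beta\sqrt{k+1}\,|k+1,e\rangle+\beta^*\sqrt k\,|k-1,e\rangle}{\sqrt\zeta}. \tag{13}$$

The first relation gives a preimage under $\tilde K$ of each $|k,e\rangle$. The second then gives a preimage of each $|k+1,{\uparrow}\rangle$. In particular, $|0,e\rangle$, $|1,{\uparrow}\rangle$ and $|2,{\uparrow}\rangle$ have preimages with at most three photons and with coefficients smooth in $\beta$.

**Proof of the Lemma for coherent states.** We use a first-order adiabatic expansion [21]. All implied constants depend only on $\lambda$.

Let $D(t)$ displace the network modes by $\sqrt n\,w(t)$. Since $i\dot D=[H_c,D]$, writing the state as $DW\Xi$ gives

$$i\dot\Xi=(g\tilde K+V)\Xi,\qquad V=\tilde a^\dagger c(m)+c^\dagger(m)\tilde a+H_c+G,\qquad G=-iW^\dagger\dot W.$$

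The operator $G$ is a combination of $a^2$, $a^{\dagger2}$, $a^\dagger a$ and a $2\times2$ emitter matrix. Its coefficients are smooth in $\beta$ and linear in $\dot\beta,\dot\beta^*$.

Let $\Omega$ be $|0,{\uparrow}\rangle$ with the network in vacuum, and put $\vartheta=\langle\Omega|G|\Omega\rangle$. Then

$$(V-\vartheta)\Omega=\frac{q^2}{\sqrt\zeta}\,a^\dagger c^\dagger(m)\Omega+x_1\sigma^\dagger\Omega+x_2a^{\dagger2}\Omega,$$

where $x_1$ and $x_2$ have the same form as the coefficients of $G$. Equation (13) supplies a vector $Y(t)$ with $\tilde KY=-(V-\vartheta)\Omega$. It contains at most three cavity photons and one network photon. Because $q^2=O(|\beta|^2)$,

$$\|Y\|=O\big(\Lambda|\beta|^2+|\dot\beta|\big),\qquad\|\dot Y\|=O\big(\|\dot m\||\beta|^2+\Lambda|\dot\beta|+|\dot\beta|^2+|\ddot\beta|\big).$$

On vectors with these photon numbers, $V-\vartheta$ has norm $O(\Lambda+|\dot\beta|)$.

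Set $\Theta(t)=\int^t\vartheta$ and $\Psi=e^{-i\Theta}DW(\Omega+Y/g)$. The terms of order $g$ and of order one cancel in the Schrödinger equation, leaving

$$(H-i\partial_t)\Psi=e^{-i\Theta}DX,\qquad X=\frac1gW(V-\vartheta-i\partial_t)Y. \tag{14}$$

The estimates above give $\int\|X\|dt=O(\eta)$. By Duhamel's formula, $\Psi$ differs from the exact solution by at most this integral. At both ends $W=1$ and $Y=0$, so $\Psi$ is the stated coherent state. For infinite end times, we take the limit of finite intervals.

If $\beta$ is real, then $W$ is a real matrix. The number $\langle\Omega|W^\dagger\dot W|\Omega\rangle$ is then both real and imaginary, so $\vartheta=0$.

**Proof of the Lemma for Fock states.** The vacuum is stationary, so let $n\ge1$. The projector $\Pi_n$ onto total excitation number $n$ commutes with $H$. Hence $\Pi_n\Psi$ satisfies (14) with right side $e^{-i\Theta}\Pi_nDX$. At both ends it equals $\sqrt{P_n}\,|{\uparrow}\rangle|n_w\rangle$ times the phase $e^{-i\Theta}$. Here $P_l=e^{-n}n^l/l!$, and $P_n\ge1/(e\sqrt n)$. It therefore suffices to show that

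$$\|\Pi_nDX\|=O(n^{-1/4})\|X\|. \tag{15}$$

The vector $X$ contains at most two network photons. We write $X=\sum_{k=0}^2|k_w\rangle\otimes X_k$, where $X_k$ describes the emitter and all modes other than $w$. The displacement acts only on $w$. Let $\Pi'$ denote the number projectors for the remaining system. Then

$$\|\Pi_nD(|k_w\rangle\otimes X_k)\|^2=\sum_l|\langle l|D|k\rangle|^2\,\|\Pi'_{n-l}X_k\|^2\le\max_l|\langle l|D|k\rangle|^2\,\|X_k\|^2.$$

For $k=0,1,2$, the squared matrix elements are

$$P_l,\qquad P_l\frac{(l-n)^2}{n},\qquad P_l\frac{[(l-n)^2-l]^2}{2n^2}.$$

Each is at most $P_l(1+|l-n|/\sqrt n)^4$. By Stirling's formula this quantity is $O(n^{-1/2})$, uniformly in $l$. This proves (15) and completes the Lemma.

**Proof of Theorem 1.** Write $\omega=B\cos\theta$ with $0<\theta<\pi$, and define

$$I_k^{\pm}(t)=\frac{-i}{\sqrt{2\pi}}\int_0^\pi\sqrt{\sin\theta}\,f(\cos\theta)\,e^{\pm ik\theta-i\omega t}\,d\theta.$$

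The wave $I^+$ is the incident pulse, up to a constant phase. Repeated integration by parts shows that the norm of $I^+$ on the sites $k\ge0$ vanishes as $t\to+\infty$. The norm of $I^-$ vanishes as $t\to-\infty$.

Substitution into (6) shows that the spin-down solution has amplitudes $u_k=I_k^++I_k^-$ for $k\ge1$, with cavity amplitude $\varphi=\sqrt2I_0^+$. The blocked solution is $w_k=I_k^+-I_k^-$. Consequently $\|u-w\|\to0$ in the past and $\|u+w\|\to0$ in the future. Blocked evolution thus gives exactly the sign required by (2).

The only nonzero coupling in (3) is $m_1=B/\sqrt2$, so

$$\beta(t)=\frac{\sqrt{2n}\,B}{g}\,s(Bt),\qquad s(Bt)=w_1(t)=\sqrt{\frac2\pi}\int_{-1}^1(1-x^2)^{1/4}f(x)e^{-ixBt}dx.$$

The function $s$ is a real Schwartz function. It obeys $|s|\le1$ because $w$ is normalized. Condition (7) therefore gives $|\beta|\le\lambda$ for all $n\le N$. With $\Lambda=B$, changing the integration variable in (5) to $Bt$ gives $\eta=O(B/g)$, uniformly in $n$.

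The Lemma bounds the error on each Fock state, with $\Theta=0$. Different $n$ belong to orthogonal conserved sectors, so $\varepsilon$ is the largest of these errors.

**Proof of Theorem 2(a).** Choose $\lambda$ and $r$ with $\lambda\bar r=1/(1+\delta)$. Since $\int\mu\,dt=\pi$, the spin-down output is $v=-u$. The blocked mode is constant, and $\beta=\lambda\sqrt{n/N}\,r(t/T)$ is real. With $\Lambda=\pi/(\bar rT)$, equation (5) gives $\eta=O(1/gT)=O(N^{-1/2})$. The Lemma and the orthogonality of the sectors complete the proof.

**Proof of Theorem 2(b).** We work in the interaction picture of $H_L$. The emitter then couples to a normalized, time-dependent mode $a(t)$. Let $b$ annihilate the input mode, so that $\varphi=[a(t),b^\dagger]$. For spin-up, the ideal gate is the parity operator of $b$.

Take as input the equal superposition of $|n_u\rangle$ over $N-L<n\le N$, with $L=\lceil\sqrt N\rceil$. The state never contains more than $N$ excitations. Define

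$$y=\mathrm{Re}\langle b\rangle/\sqrt N,\qquad P=\langle\sigma^\dagger\sigma\rangle.$$

Initially $P=0$ and $y\ge(1-1/L)\sqrt{1-L/N}=1-O(N^{-1/2})$. The equations of motion do not involve the detuning:

$$\dot y=\frac g{\sqrt N}\,\mathrm{Im}(\varphi^*\langle\sigma\rangle),\qquad\dot P=-2g\,\mathrm{Im}\langle a^\dagger\sigma\rangle.$$

Put $A=\varphi-ya/\sqrt N$ and $Q=-i(A^\dagger\sigma-A\sigma^\dagger)$. Combining the two equations gives

$$\dot y+\frac{y\dot P}{2N}=\frac g{2\sqrt N}\langle Q\rangle.$$

Since $[A,A^\dagger]=y^2/N\le1/N$, we have $Q^2=A^\dagger A\,\sigma\sigma^\dagger+AA^\dagger\sigma^\dagger\sigma\le A^\dagger A+1/N$.

Complete $a(t)$ to an orthonormal basis of modes $a_k$, and define $A_k=[a_k,b^\dagger]-ya_k/\sqrt N$. One of these operators is $A$, so

$$\langle A^\dagger A\rangle\le\sum_k\langle A_k^\dagger A_k\rangle=1-2y^2+\frac{y^2}{N}\sum_k\langle a_k^\dagger a_k\rangle\le1-y^2.$$

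The variable $z=ye^{P/2N}$ therefore satisfies

$$|\dot z|\le\frac g{2\sqrt N}\,e^{P/2N}\sqrt{1+1/N-y^2}\le\frac g{2\sqrt N}\sqrt{e^{2/N}-z^2}.$$

The angle $\phi=\arccos(e^{-1/N}z)$ thus changes at a rate of at most $g/(2\sqrt N)$. Its initial value is $O(N^{-1/4})$.

It remains to bound the final angle. Let $Z$ be the compression of $(b+b^\dagger)/(2\sqrt N)$ to states with at most $N$ excitations, so that $0\le1+Z\le2$. The ideal output has $\langle Z\rangle=-y(0)$, and the actual output lies within $\varepsilon$ of it. The triangle inequality for the seminorm $\|(1+Z)^{1/2}\cdot\|$ gives

$$\sqrt{1+y(T)}\le\sqrt{1-y(0)}+\sqrt2\,\varepsilon.$$

Hence $\cos[\phi(T)/2]\le\varepsilon+O(N^{-1/4})$. It follows that $gT/(2\sqrt N)\ge2\arccos\varepsilon-o(1)$, which is (9).

**Proof of the bound in Theorem 3.** We use an exponential weight, as in the method of Combes and Thomas [22]. Consider first one mode of mean photon number $N$, in the same interaction picture. Let $U$ be the spin-up propagator, and define

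$$\hat x=(b+b^\dagger)/2,\qquad R=\frac g2\int|\varphi|\,dt.$$

For imaginary $\rho$, conjugation by $e^{-\rho\hat x}$ is a displacement. It changes the Hamiltonian by

$$\tfrac12g\rho\,(\varphi\sigma^\dagger-\varphi^*\sigma),$$

whatever the drive on the emitter. This term has norm $g|\rho\varphi|/2$. The Dyson series in this bounded term shows that the resulting propagator $U_\rho$ is entire in $\rho$, with $\|U_\rho\|\le e^{|\rho|R}$.

The following identity between coherent-state matrix elements holds for imaginary $\rho$, and hence for all $\rho$:

$$\langle-\sqrt N|U|\sqrt N\rangle=\langle-\sqrt N|e^{\rho\hat x}\,U_\rho\,e^{-\rho\hat x}|\sqrt N\rangle.$$

Both sides are operators on the emitter. For real $\rho\ge0$, each of the two weighted coherent states has norm $\exp(-\rho\sqrt N+\rho^2/4)$. Thus $\sqrt F\le\exp(-2\rho\sqrt N+\rho^2/2+\rho R)$. If $2\sqrt N>R$, we choose $\rho=2\sqrt N-R$ and obtain $F\le\exp[-(2\sqrt N-R)^2]$. In all cases,

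$$2\sqrt N\le R+\sqrt{\ln(1/F)}. \tag{16}$$

For orthonormal inputs, Bessel's inequality gives $\sum_j|\varphi_j(t)|^2\le1$ at every time. The Cauchy-Schwarz inequality then gives

$$\sum_jR_j^2\le\frac{g^2T}4\int_0^T\sum_j|\varphi_j|^2dt\le\frac{g^2T^2}4.$$

Applying (16) to each mode and using the triangle inequality in $\mathbb R^M$ proves (10).

**Attaining the bound in Theorem 3.** We use the standard construction of a bordered diagonal matrix with prescribed eigenvalues [23]. Put $\nu=\pi/(\bar rT)$ and $d_k=(2k+1)!!/(2k)!!$, and take

$$H_L=r(t/T)\sum_{j=1}^M\big[\omega_jc_j^\dagger c_j+m_j(a^\dagger c_j+c_j^\dagger a)\big],\qquad\omega_j=(2j-M-1)\nu,\qquad m_j^2=\nu^2d_{j-1}d_{M-j}.$$

The input modes are the $c_j$. Comparing residues and the behaviour at infinity gives

$$\frac{\prod_{i=0}^M[x-(2i-M)\nu]}{\prod_{j=1}^M(x-\omega_j)}=x-\sum_{j=1}^M\frac{m_j^2}{x-\omega_j}.$$

At $r=1$, the spin-down one-photon Hamiltonian therefore has eigenvalues $(2i-M)\nu$. Since $\int r(t/T)\,dt=\pi/\nu$, spin-down evolution multiplies every mode by $(-1)^M$. Blocked evolution multiplies each $c_j$ by $(-1)^{M+1}$, so the two outputs have opposite signs.

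Choose $N_j=\lambda^2g^2/(4m_j^2)$, which gives $|\beta|\le\lambda$. For fixed $M$ we have $\Lambda=O(1/T)$ and $\eta=O(1/gT)$. The Lemma then gives $1-F=O((gT)^{-2})$, and

$$\sum_jN_j=\Big(\frac{\lambda\bar r\,gT}{2\pi}\Big)^2\,\sum_{k=0}^{M-1}\frac1{d_kd_{M-1-k}}.$$

Wallis's formula gives $d_k\sim2\sqrt{k/\pi}$. As $M\to\infty$, the last sum tends to $\frac\pi4\int_0^1[x(1-x)]^{-1/2}dx=\pi^2/4$. Taking $M$ large and $\lambda\bar r$ close to one completes the proof.

**Dissipation.** Photon loss and spontaneous emission preserve the space with at most $N$ excitations. On this space their jump operators satisfy $\|\sum_kL_k^\dagger L_k\|\le N\kappa_i+2\gamma$. The Lindblad dissipator therefore has diamond norm at most $2(N\kappa_i+2\gamma)$. By Duhamel's formula, the lossy and lossless outputs differ in trace distance by at most $(N\kappa_i+2\gamma)T$. The fidelity with a pure target changes by no more than this distance. Together with Theorem 2(a), this proves (11).
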